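\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\nolinenumbers
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rev}[1]{{#1}^{\mathsf{rev}}}
\newcommand{\step}{\Rightarrow}
\newcommand{\covers}{\rightsquigarrow}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\down}{{\downarrow}}
\newcommand{\tO}{\widetilde{O}}

\title{All-pairs optimal paths in battery systems with positive cycles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{electric car routing, energy constraints, monus semantics, shortest paths}

\begin{document}
\maketitle

\begin{abstract}
A battery system is a directed graph whose edges add integers to a single counter. The counter must not become negative, and whatever exceeds a given capacity is lost. This is the standard model for routing electric cars. If the graph has cycles of positive gain, then optimal runs can be exponentially long, and the potential functions behind all-pairs shortest path algorithms do not exist.

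We show that the optimal final charges for all pairs of states can nevertheless be computed deterministically in time $O(mn\log n+n^2\log^2 n)$, for $n$ states and $m$ transitions. The best earlier bounds were $O(mn^2+n^3\log n)$ and, with randomization, $\tO(n^{3.5})$. The new bound is within a logarithmic factor of Johnson's bound for ordinary shortest paths. Moreover, after preprocessing in the same time, a single-source query with an arbitrary initial charge takes time $O(m\log n)$.

The proof treats the missing charge as a counter with monus semantics. It cuts the configuration space into $O(n)$ layers, each of which either is strongly connected or has a potential function of its own.
\end{abstract}

\section{Introduction}

Graphs with energy constraints are a common model for systems that consume and recover a resource, with applications in verification~\cite{BFLMS08} and in route planning for electric cars~\cite{AHLS10,EFS11}. We consider the following variant, which we call a \emph{battery system}. Every transition of a finite graph carries an integer \emph{gain}. A configuration $p(c)$ consists of a state $p$ and a \emph{charge} $c$ between $0$ and a \emph{capacity} $B$. A transition with gain $z$ can be taken if $c+z\ge0$, and it changes the charge to $\min(c+z,B)$. Thus the lower bound blocks transitions, as in a one-dimensional vector addition system with states ($1$-VASS), whereas the upper bound only discards the surplus.

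The upper bound is an instance of the \emph{monus semantics} studied by Baumann, Madnani, Mazowiecki and Zetzsche~\cite{BMMZ23}, in which a counter that would become negative is set to zero. Indeed, the missing charge $B-c$ is updated in exactly this way. See \cref{fig:example} for an example.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth]
\node[state] (p) {$p$};
\node[state,right=1.3cm of p] (q) {$q$};
\path[->] (p) edge[bend left] node[above] {$-3$} (q)
          (q) edge[bend left] node[below] {$+4$} (p);
\node[right=0.5cm of q] {\begin{tabular}{l}
$p(2)\not\step$\\
$p(3)\step q(0)\step p(4)\step\cdots\step p(10)\step q(7)\step p(10)$
\end{tabular}};
\end{tikzpicture}
\caption{A battery system with capacity $10$. From $p(3)$, the cycle can be repeated until the battery is full. In the last step shown, one unit of charge is lost.}\label{fig:example}
\end{figure}

We study the \emph{all-pairs problem}, also known as all-pairs optimal energetic paths: for all states $p$ and $q$, find the largest charge with which one can arrive in $q$ when starting in $p$ with a given charge. In \cref{fig:example}, the best charge in $q$ from $p(3)$ is $7$, and attaining it takes seven rounds of the cycle. In general, the number of rounds can be proportional to $B$, which is given in binary.

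\subparagraph*{Contribution I: All pairs.}
Let $n$ and $m$ be the numbers of states and transitions. If no cycle has positive gain, then the all-pairs problem can be solved in time $O(mn+n^2\log n)$~\cite{DKTZ23}, by adapting Johnson's shortest path algorithm~\cite{Johnson77,FT87}. With positive cycles, Dorfman, Kaplan, Tarjan and Zwick~\cite{DKTZ23} need this much time for a single source, and thus $O(mn^2+n^3\log n)$ for all pairs. Dorfman, Kaplan, Tarjan, Thorup and Zwick~\cite{DKTTZ25} improved this for dense graphs with a randomized algorithm that runs in time $\tO(n^{3.5})$, where $\tO$ hides polylogarithmic factors. To our knowledge, these are the best earlier bounds. They leave open whether time $\tO(n^3)$, or even $\tO(mn)$, suffices in the presence of positive cycles.

We answer both questions positively, with a deterministic algorithm that runs in time $O(mn\log n+n^2\log^2 n)$ (see \cref{tab:results}). Ordinary all-pairs shortest paths are a special case of the problem, so a polynomial improvement of our bound would also improve polynomially on Johnson's. We do not know whether the remaining factor $\log n$ between the two bounds can be removed.

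\subparagraph*{Contribution II: Queries.}
Our algorithm first computes a data structure of size $O(n^2)$ that depends neither on the source nor on the initial charge. Afterwards, every single-source query takes one run of Dijkstra's algorithm, in time $O(m\log n)$. The same holds for single-target queries, which ask for the least initial charges that suffice to reach a given configuration. As a consequence, the least initial counter values for all pairs of states of a $1$-VASS can also be computed in time $\tO(mn)$.

\subparagraph*{Key technical ideas.}
Our starting point is the analysis of monus runs in~\cite{BMMZ23}. There, a run is split at the points where a counter hits zero, because away from these points it is a run over the integers. Moreover, a run that ends in zero can be read backwards as a covering run of the reversed system. In a battery system, the relevant points are the $2n$ configurations $q(B)$ and $q(0)$, which we call \emph{anchors}. Reversal exchanges the two kinds of anchors.

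We apply this splitting to the whole configuration space instead of a single run. Call a set of configurations \emph{closed} if it contains everything that its members can cover. We construct a chain of $O(n)$ closed sets such that each difference of consecutive sets is strongly connected or contains no anchor (\cref{thm:layering}). Runs can only descend through these \emph{layers}. In a strongly connected layer, we can jump to the best charge at once. In a layer without anchors, the upper boundary of the layer is a potential function. The chain therefore replaces Johnson's potential.

To find the chain, we show that a closed set can be enlarged at the cost of $O(1)$ runs of Dijkstra's algorithm per anchor gained (\cref{prop:grow}). By reversal, it can be shrunk at the same cost per anchor lost. Running both operations in lockstep yields the chain after $O(n\log n)$ runs of Dijkstra's algorithm.

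\subparagraph*{Related work.}
In verification, a capacity that discards surplus is called a weak upper bound~\cite{BFLMS08}. H\'elou\"et, Markey and Raha~\cite{HMR22} showed that reachability under such a bound is decidable in polynomial time. If the upper bound blocks transitions instead, then reachability is PSPACE-complete~\cite{FJ13}. Without an upper bound, one obtains coverability in $1$-VASS, which is in $\mathsf{NC}^2$~\cite{ACPS20}. Potential functions for batteries without positive cycles appear in~\cite{EFS11,DKTZ23}. Travel plans with priced charging stations have been reduced to the all-pairs problem and ordinary shortest paths~\cite{DKTTZ24}, so they also benefit from our algorithm.

Several of our ingredients have precedents. The reversal of battery systems and the effect of repeating a positive cycle (\cref{lem:reverse,lem:pump}) are known in the routing literature~\cite{DKTZ23}, and \cref{prop:grow} applied to the empty set gives the single-source bound of that paper. Repairing a potential with one run of Dijkstra's algorithm is a technique from incremental shortest paths~\cite{RSJM99}. The lockstep recursion is due to Bloem, Gabow and Somenzi~\cite{BGS06}, who use it to compute strongly connected components symbolically. What we add is the layering, its use as a potential, and a bound on the searches in terms of anchors, which makes lockstep applicable.

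\subparagraph*{Organization.}
\Cref{sec:main} defines the model and states the results. In \cref{sec:closed} we show how to enlarge and shrink closed sets. We construct the layers in \cref{sec:layers} and use them to answer queries in \cref{sec:queries}.

\section{Battery systems: Main results}\label{sec:main}

We write $[a,b]$ for the set of integers $c$ with $a\le c\le b$.

\subparagraph*{Battery systems.}
A \emph{battery system} is a triple $\cB=(Q,\Delta,B)$, where $Q$ is a finite set of states, $\Delta\subseteq Q\times\Z\times Q$ is a finite set of transitions, and $B\ge1$ is the capacity. We fix such a system and put $n=|Q|$ and $m=|\Delta|$. We assume $m\ge n\ge2$, which can be ensured by adding loops of gain zero and, if needed, an isolated state.

A \emph{configuration} is a pair $p(c)$ with $p\in Q$ and $c\in[0,B]$. A transition $t=(p,z,q)$ has \emph{gain} $z$ and defines a monotone function on $[0,B]\cup\{-\infty\}$ by
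\[
f_t(c)=\begin{cases}\min(c+z,B)&\text{if }c+z\ge0,\\-\infty&\text{otherwise.}\end{cases}
\]
If $f_t(c)\ge0$, then we have a \emph{step} $p(c)\step q(f_t(c))$. A \emph{run} is a possibly empty sequence of consecutive steps, and a \emph{path} is a possibly empty sequence of consecutive transitions. The gain of a path is the sum of the gains $z_1,\ldots,z_k$ of its transitions. Its \emph{$\Z$-run from $c$} is the sequence of the numbers $c+z_1+\cdots+z_i$ for $i\in[0,k]$. A $\Z$-run that stays in $[0,B]$ is the sequence of charges of a run.

A configuration $x$ \emph{covers} $q(c)$, written $x\covers q(c)$, if some run leads from $x$ to $q(c')$ with $c'\ge c$. This relation is reflexive, and it is transitive because the functions $f_t$ are monotone. We define
\begin{align*}
\Post(x)&=\{y\mid x\covers y\},&\alpha(x,q)&=\max\{c\mid x\covers q(c)\},\\
\Pre(y)&=\{x\mid x\covers y\},&\beta(p,y)&=\min\{c\mid p(c)\covers y\},
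\end{align*}
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$.

\subparagraph*{Computational problems.}
The \emph{all-pairs problem} is the following:
\begin{description}
\item[Given] A battery system and an initial charge $c_p\in[0,B]$ for each state $p$.
\item[Compute] The values $\alpha(p(c_p),q)$ for all $p,q\in Q$.
\end{description}
The version in~\cite{DKTTZ25} has $c_p=B$ for all $p$. For a fixed system, we also consider \emph{single-source queries} and \emph{single-target queries}:
\begin{description}
\item[Given] A configuration $x$.
\item[Compute] The values $\alpha(x,q)$ for all $q\in Q$, respectively $\beta(p,x)$ for all $p\in Q$.
\end{description}
As usual for shortest paths, an addition, subtraction or comparison of numbers counts as one operation. All our bounds are independent of $B$ and of the gains. They also hold for real gains (\cref{rem:real}).

\subparagraph*{Main results.}
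We prove the following theorem. \Cref{tab:results} compares it with earlier work.

\begin{theorem}\label{thm:main}
A battery system can be preprocessed deterministically in time $O(mn\log n+n^2\log^2n)$ into a data structure of size $O(n^2)$, with which every single-source query and every single-target query can be answered in time $O(m\log n)$.
\end{theorem}

Asking $n$ single-source queries yields:

\begin{corollary}\label{cor:allpairs}
The all-pairs problem can be solved deterministically in time $O(mn\log n+n^2\log^2n)$.
\end{corollary}

To see that this problem contains all-pairs shortest paths, take the negated edge lengths as gains and let $B$ exceed the sum of all lengths. Then $\alpha(p(B),q)$ is $B$ minus the distance from $p$ to $q$.

\begin{table}[t]
\centering
\begin{tabular}{lcc}\toprule
Setting & Single source & All pairs\\\midrule
no positive cycles~\cite{DKTZ23} & $O(mn)$ & $O(mn+n^2\log n)$\\
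general~\cite{DKTZ23} & $O(mn+n^2\log n)$ & $O(mn^2+n^3\log n)$\\
general, randomized~\cite{DKTTZ25} & & $\tO(n^{3.5})$\\
general, this work & $O(m\log n)$ after preprocessing & $O(mn\log n+n^2\log^2n)$\\\bottomrule
\end{tabular}
\caption{Running times for computing optimal charges.}\label{tab:results}
\end{table}

\section{Closed sets}\label{sec:closed}

In this section, we show how to enlarge and shrink closed sets. We begin with the facts about individual runs that we need.

\subparagraph*{Characterizing coverability.}
The definition of a step treats the bounds $0$ and $B$ differently. The following characterization treats them symmetrically.

\begin{lemma}\label{lem:charact}
Let $\rho$ be a path from $p$ with gains $z_1,\ldots,z_k$, and let $c,c'\in[0,B]$. The run along $\rho$ from $p(c)$ exists and ends with charge at least $c'$ if and only if there are $c_0,\ldots,c_k\in[0,B]$ such that
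\begin{enumerate}
\item $c_0\le c$ and $c_k\ge c'$,
\item $c_i\le c_{i-1}+z_i$ for every $i\in[1,k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
($\implies$) Take the charges of the run.

($\impliedby$) We show by induction that the first $i$ steps can be taken and lead to a charge $d_i\ge c_i$. This holds for $i=0$. If $d_{i-1}\ge c_{i-1}$, then $d_{i-1}+z_i\ge c_i\ge0$. Hence the next step can be taken, and $d_i=\min(d_{i-1}+z_i,B)\ge c_i$.
\end{proof}

Let $\rev{\cB}$ be the system with capacity $B$ that has a transition $(q,z,p)$ for each transition $(p,z,q)$ of $\cB$. The \emph{mirror image} of $x=p(c)$ is $\bar x=p(B-c)$. The next lemma is the counterpart of the reversal lemma for monus zero reachability in~\cite[Section~3]{BMMZ23}.

\begin{lemma}\label{lem:reverse}
We have $x\covers y$ in $\cB$ if and only if $\bar y\covers\bar x$ in $\rev{\cB}$. A witnessing path for one is the reverse of a witnessing path for the other.
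\end{lemma}
\begin{proof}
The inequality $c_i\le c_{i-1}+z_i$ is equivalent to $B-c_{i-1}\le(B-c_i)+z_i$. Thus $c_0,\ldots,c_k$ satisfies the conditions of \cref{lem:charact} for $x$, $y$ and a path $\rho$ if and only if $B-c_k,\ldots,B-c_0$ satisfies them for $\bar y$, $\bar x$ and the reverse of $\rho$.
\end{proof}

The configurations $q(0)$ and $q(B)$ for $q\in Q$ are called \emph{anchors}. There are $2n$ of them, and mirroring permutes them. A positive cycle that can be traversed always leads to an anchor:

\begin{lemma}\label{lem:pump}
Suppose that a path visits the states $q_0,\ldots,q_k$ with $q_k=q_0$, and has a $\Z$-run $c_0,\ldots,c_k$ in $[0,B]$ with $c_k>c_0$. If $i\in[1,k]$ maximizes $c_i$, then $q_0(c_0)\covers q_i(B)$.
\end{lemma}
\begin{proof}
Put $g=c_k-c_0>0$ and $h=B-c_i$. For each $e\in[0,h]$, the $\Z$-run shifted by $e$ stays in $[0,B]$. Hence $q_0(c_0+e)\covers q_0(c_0+\min(e+g,h))$. Applying this $\lceil h/g\rceil$ times gives $q_0(c_0)\covers q_0(c_0+h)$. The $\Z$-run shifted by $h$ then visits $q_i(B)$.
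\end{proof}

\subparagraph*{Labelings.}
A set $S$ of configurations is \emph{closed} if $\Post(x)\subseteq S$ for all $x\in S$. We represent closed sets by \emph{labelings}, that is, by functions $L\colon Q\to[0,B]\cup\{-\infty\}$. The set represented by $L$ is $\down L=\{q(c)\mid c\in[0,B],\ c\le L(q)\}$. We say that $L$ \emph{satisfies} a transition $t=(p,z,q)$ if $f_t(L(p))\le L(q)$. By monotonicity, $\down L$ is closed if and only if $L$ satisfies all transitions.

With respect to $L$, a state $q$ is \emph{dead} if $L(q)=-\infty$, \emph{full} if $L(q)=B$, and \emph{open} otherwise. At open states, a labeling behaves like a potential for the $\Z$-semantics:

\begin{lemma}\label{lem:potential}
If $L$ satisfies $(p,z,q)$, the state $p$ is not dead, and $q$ is open, then $L(p)+z\le L(q)$.
\end{lemma}
\begin{proof}
If $L(p)+z<0$, this follows from $L(q)\ge0$. Otherwise $\min(L(p)+z,B)\le L(q)<B$, so the minimum equals $L(p)+z$.
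\end{proof}

\subparagraph*{Enlarging a closed set.}
From now on, let $D=m+n\log n$. Dijkstra's algorithm with Fibonacci heaps runs in time $O(D)$~\cite{FT87}.

\begin{proposition}\label{prop:grow}
Given a closed set $S$ and a configuration $x\notin S$, one can compute the closed set $S\cup\Post(x)$ in time $O((j+1)D)$, where $j$ is the number of anchors in $\Post(x)\setminus S$.
\end{proposition}

The algorithm maintains a labeling $L$, whose values never decrease, and a worklist $W\subseteq Q$, with the following invariants:
\begin{enumerate}
\item[(I1)] $S\cup\{x\}\subseteq\down L\subseteq S\cup\Post(x)$.
\item[(I2)] $L$ satisfies every transition whose source is not in $W$.
\item[(I3)] For every $s\in W$, we have $L(s)\ge0$ and $x\covers s(L(s))$.
\end{enumerate}
Let $x=p(c)$. Initially, $L$ is the labeling of $S$ with $L(p)$ raised to $c$, and $W=\{p\}$. Raising a label can only violate transitions that leave the state in question, so the invariants hold.

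While $W\ne\emptyset$, we choose some $s\in W$ and perform a \emph{round}. The terms dead, open and full refer to the labeling at the beginning of the round. An \emph{$s$-path} is a non-empty path from $s$ in which all states after the first are open, and all states strictly between the first and the last lie outside $W$. In particular, an $s$-path may end in $s$ but cannot pass through $s$. Let $\lambda(q)$ be $L(s)$ plus the maximal gain of an $s$-path ending in $q$, and let $\lambda(q)=-\infty$ if there is no such path. Note that $\lambda$ is defined in the $\Z$-semantics and ignores both bounds on the charge.

\begin{claim}\label{clm:dijkstra}
The maxima exist. In time $O(D)$, one can compute $\lambda$ and predecessor pointers that define, for each $q$ with $\lambda(q)>-\infty$, an $s$-path $\rho_q$ ending in $q$ such that:
\begin{enumerate}
\item The $\Z$-run of $\rho_q$ from $L(s)$ has value $\lambda(r)$ at each state $r$ after the first.
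\item If $\lambda(q)>L(q)$, then $\lambda(r)>L(r)\ge0$ for each of these states $r$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Give a transition $(u,z,v)$ the cost $L(v)-L(u)-z$. An $s$-path of gain $g$ that ends in $q$ then has total cost $L(q)-(L(s)+g)$. Every transition of an $s$-path except the first leads from an open state outside $W$ to an open state. By (I2) and \cref{lem:potential}, its cost is non-negative. Treat $s$ as an endpoint as a separate copy of $s$. We obtain a shortest path problem in which the source has no incoming edges and only edges leaving the source can be negative. Dijkstra's algorithm solves it, the distance of $q$ is $L(q)-\lambda(q)$, and we take $\rho_q$ from the shortest path tree. This gives the first property. From the second state of $\rho_q$ on, the distances do not decrease. So if the last distance is negative, then all of them are, which gives the second property.
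\end{claimproof}

The round now distinguishes three cases.
\begin{description}
\item[Overflow.] Suppose that $\lambda(q)\ge B$ for some $q$. Since $q$ is open, we have $\lambda(q)>L(q)$. Among the states of $\rho_q$ after the first, let $r$ be the earliest with $\lambda(r)\ge B$. By \cref{clm:dijkstra}, the $\Z$-run stays in $[0,B]$ before it arrives at $r$. Hence $s(L(s))\covers r(B)$. We set $L(r):=B$ and add $r$ to $W$.

\item[Positive cycle.] Suppose that there is no overflow, but $\lambda(s)>L(s)$. Then $\rho_s$ is a cycle of positive gain through open states. By \cref{clm:dijkstra}, its $\Z$-run from $L(s)$ stays in $[0,B]$. \Cref{lem:pump} yields an open state $r$ with $s(L(s))\covers r(B)$. Again, we set $L(r):=B$ and add $r$ to $W$.

\item[Update.] Otherwise, let $U=\{s\}\cup\{q\notin W\mid\lambda(q)>L(q)\}$. We replace $L$ by the pointwise maximum of $L$ and $\lambda$, which leaves $L(s)$ unchanged, and we remove $s$ from $W$. Then, for each transition $t=(u,z,v)$ with $u\in U$, $v$ dead and $f_t(L(u))\ge0$, we set $L(v):=\max(L(v),f_t(L(u)))$ and add $v$ to $W$.
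\end{description}

\begin{claim}\label{clm:invariants}
Every round preserves the invariants.
\end{claim}
\begin{claimproof}
Every label written in the round belongs to a configuration covered by $s(L(s))$. For the first two cases we have just seen this. In an update, if $\lambda(q)>L(q)$, then the $\Z$-run of $\rho_q$ stays in $[0,B]$ by \cref{clm:dijkstra} and because there is no overflow. The labels written at dead states result from one further step. Together with (I3) for $s$, this shows that (I1) and (I3) are preserved.

In the first two cases, the only state whose label changes is put into $W$, so (I2) is preserved. For an update, let $t=(u,z,v)$ be a transition whose source is not in the new worklist. If $u\notin U$, then $u$ was not in the old worklist either, and $L(u)$ has not changed. Hence $t$ is still satisfied. Now let $u\in U$. If $v$ is full, then $t$ is trivially satisfied. If $v$ is dead, then $t$ is satisfied by the last part of the update. If $v$ is open, then we have the $s$-path $t$ in case $u=s$, and the $s$-path $\rho_ut$ in case $u\ne s$. In terms of the new labeling, both give $L(u)+z\le\lambda(v)\le L(v)$, so $t$ is satisfied.
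\end{claimproof}

\begin{proof}[Proof of \cref{prop:grow}]
By (I1), at most $j$ anchors are ever added to $\down L$. A round with an overflow or a positive cycle adds the anchor $r(B)$, so there are at most $j$ such rounds. Each insertion into $W$ after the initial one comes with a new anchor, namely $r(B)$ or $v(0)$. Since an update removes a state from $W$, there are at most $j+1$ updates. Thus the algorithm stops after at most $2j+1$ rounds, each of which takes time $O(D)$.

At the end $W$ is empty, so $\down L$ is closed by (I2). By (I1), it then equals $S\cup\Post(x)$.
\end{proof}

\subparagraph*{Shrinking a closed set.}
Reversal turns \cref{prop:grow} into the following statement.

\begin{proposition}\label{prop:shrink}
Given a closed set $S$ and a configuration $x\in S$, one can compute the closed set $S\setminus\Pre(x)$ in time $O((j+1)D)$, where $j$ is the number of anchors in $S\cap\Pre(x)$.
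\end{proposition}
\begin{proof}
For a set $X$ of configurations, let $X^*=\{\bar y\mid y\notin X\}$, so that $X^{**}=X$. By \cref{lem:reverse}, $X$ is closed in $\cB$ if and only if $X^*$ is closed in $\rev{\cB}$. If $X=\down L$, then $X^*=\down L^*$, where
\begin{equation}\label{eq:dual}
L^*(q)=\begin{cases}B&\text{if $q$ is dead,}\\B-L(q)-1&\text{if $q$ is open,}\\-\infty&\text{if $q$ is full.}\end{cases}
\end{equation}
Again by \cref{lem:reverse}, we have $(S\setminus\Pre(x))^*=S^*\cup\Post(\bar x)$, where $\Post$ is taken in $\rev{\cB}$. The set $\Post(\bar x)\setminus S^*$ is the mirror image of $S\cap\Pre(x)$, so it contains $j$ anchors. We apply \cref{prop:grow} to $\rev{\cB}$, $S^*$ and $\bar x$, and convert the result back using~\eqref{eq:dual}.
\end{proof}

\section{Layers}\label{sec:layers}

In this section, we construct the data structure of \cref{thm:main}.

\subparagraph*{Layerings.}
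A \emph{layering} of length $\ell$ is a chain of closed sets
\[
\emptyset=S_0\subseteq S_1\subseteq\cdots\subseteq S_\ell=Q\times[0,B]
\]
in which each \emph{layer} $S_i\setminus S_{i-1}$ is marked as one of the following:
\begin{itemize}
\item A \emph{free} layer contains no anchor. It may be empty.
\item In a \emph{strong} layer, any two configurations cover each other.
\end{itemize}
For example, the system in \cref{fig:example} has a layering with the layers
\[
\{p(0)\},\quad\{p(1),p(2)\},\quad\{p(3),\ldots,p(10),q(0),\ldots,q(7)\},\quad\{q(8),q(9)\},\quad\{q(10)\}.
\]
The second and the fourth layer are free, and the others are strong.

\begin{theorem}\label{thm:layering}
One can compute a layering of length at most $4n+1$ in time $O(Dn\log n)$.
\end{theorem}

\subparagraph*{The construction.}
We describe a recursive procedure $\Split(S,T)$, which takes closed sets $S\subseteq T$ and returns a chain from $S$ to $T$ with free and strong layers. The layering is the result of $\Split(\emptyset,Q\times[0,B])$.

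If $T\setminus S$ contains no anchor, then the procedure returns a single free layer. Otherwise, it picks an anchor $x\in T\setminus S$. It starts computing $S\cup\Post(x)$ by \cref{prop:grow} and $T\setminus\Pre(x)$ by \cref{prop:shrink}, on separate copies of the data. The two computations run in lockstep, one instruction at a time. As soon as one of them finishes, the other is abandoned. Then one more computation follows:
\begin{enumerate}
\item If the first one has finished, put $T'=S\cup\Post(x)$ and compute $S'=T'\setminus\Pre(x)$.
\item If the second one has finished, put $S'=T\setminus\Pre(x)$ and compute $T'=S'\cup\Post(x)$.
\end{enumerate}
The procedure returns the chain $\Split(S,S')$, followed by the strong layer $T'\setminus S'$, followed by the chain $\Split(T',T)$. The next claim shows that this is correct.

\begin{claim}\label{clm:split}
In both cases, $S'$ and $T'$ are closed, and we have
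\begin{enumerate}
\item $S\subseteq S'\subseteq T'\subseteq T$,
\item $\Post(x)\subseteq T'$ and $\Pre(x)\cap S'=\emptyset$,
\item $T'\setminus S'=\Post(x)\cap\Pre(x)$.
\end{enumerate}
\end{claim}
\begin{claimproof}
The sets are closed by \cref{prop:grow,prop:shrink}, and the second statement is immediate. Since $T$ is closed and $x\in T$, we have $\Post(x)\subseteq T$. Since $S$ is closed and $x\notin S$, we have $\Pre(x)\cap S=\emptyset$. These two facts give the first statement. For the third, in case~1 we have $T'\setminus S'=(S\cup\Post(x))\cap\Pre(x)$, and $S$ contributes nothing to this intersection. In case~2 we have $T'\setminus S'=\Post(x)\setminus(T\setminus\Pre(x))$, and $\Post(x)$ is contained in $T$.
\end{claimproof}

\begin{proof}[Proof of \cref{thm:layering}]
Consider a call that picks an anchor $x$. Let $k_0$, $k_1$ and $k_2$ be the numbers of anchors in $T'\setminus S'$, in $S'\setminus S$ and in $T\setminus T'$, respectively. Then $k_0\ge1$, because $x\in T'\setminus S'$. Each anchor ends up in only one strong layer, so at most $2n$ calls pick an anchor. At most $2n+1$ further calls return a free layer, and each of them takes time $O(n)$. In particular, the recursion terminates and the layering has length at most $4n+1$.

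By \cref{clm:split}, we have
\[
\Post(x)\setminus S\subseteq T'\setminus S\qquad\text{and}\qquad T\cap\Pre(x)\subseteq T\setminus S'.
\]
If they were run to completion, the two computations in lockstep would therefore take time $O((k_0+k_1)D)$ and $O((k_0+k_2)D)$, respectively. We only wait for the faster one. The subsequent computation adds or removes exactly the set $T'\setminus S'$, so it takes time $O(k_0D)$. Hence, apart from its recursive calls, the call takes time
\[
O\bigl((k_0+\min(k_1,k_2))\,D\bigr).
\]
The numbers $k_0$ sum to $2n$ over all calls. We charge $\min(k_1,k_2)$ to the anchors of the recursive call that has fewer of them, breaking ties arbitrarily. Whenever an anchor is charged, it passes to a call with at most half as many anchors. So each anchor is charged at most $\log_2(2n)$ times, and the total time is $O(Dn\log n)$.
\end{proof}

\section{Queries}\label{sec:queries}

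In this section, we fix a layering $S_0,\ldots,S_\ell$ with $\ell\le4n+1$ and labelings $L_0,\ldots,L_\ell$. We use it to prove the following.

\begin{proposition}\label{prop:query}
Given the layering and a configuration $x$, one can compute $\alpha(x,q)$ for all $q\in Q$ in time $O(m\log n)$.
\end{proposition}

\subparagraph*{Ordering configurations.}
The \emph{level} of a configuration $y=q(c)$ is the least $i$ with $y\in S_i$. Since $L_0(q)\le\cdots\le L_\ell(q)$, binary search finds it in time $O(\log n)$. For $y$ of level $i$, we define
\[
\key(y)=(i,\;c-L_i(q)),\qquad
\up(y)=\begin{cases}q(L_i(q))&\text{if layer $i$ is strong,}\\y&\text{if layer $i$ is free.}\end{cases}
\]
The configuration $\up(y)$ has level $i$ and charge at least $c$, and we have $y\covers\up(y)$. We call $y$ \emph{rounded} if $\up(y)=y$. Keys are compared lexicographically. The next lemma gives the two properties that Dijkstra's algorithm needs.

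\begin{lemma}\label{lem:keys}
The following hold:
\begin{enumerate}
\item If $q(c)$ and $q(c')$ are rounded and $c<c'$, then $\key(q(c))<\key(q(c'))$.
\item If $y$ is rounded and $y\step y'$, then $\key(\up(y'))\le\key(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, the level of $q(c)$ is at most that of $q(c')$. If the levels are equal, then the second component of the key is smaller for $q(c)$.

For the second statement, let $y=p(c)$ have level $i$, and let the step to $y'=q(c')$ use the transition $(p,z,q)$. Since $S_i$ is closed, the level of $y'$ is at most $i$. If it is smaller, we are done, so assume that it is $i$. If layer $i$ is strong, then both keys equal $(i,0)$.

Suppose that layer $i$ is free, so that $\up(y')=y'$. The anchor $q(B)$ is not in $S_{i-1}$, because it covers $y'\notin S_{i-1}$. As the layer has no anchor, $q(B)$ is not in $S_i$ either. Thus $0\le c'\le L_i(q)<B$, which means that $q$ is open for $L_i$. Also $L_i(p)\ge c\ge0$. \Cref{lem:potential} gives $L_i(p)+z\le L_i(q)$. Together with $c'\le c+z$, this yields $c'-L_i(q)\le c-L_i(p)$.
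\end{proof}

\subparagraph*{The query algorithm.}
We maintain a labeling $A$ such that $q(A(q))$ is rounded whenever $A(q)\ge0$. The key of such a state $q$ is $\key(q(A(q)))$. Initially, $A$ assigns the charge of $\up(x)$ to the state of $x$, and $-\infty$ to all other states.

As long as there is an unscanned state $p$ with $A(p)\ge0$, we choose one with maximal key and \emph{scan} it. This means that for each transition $t=(p,z,q)$ with $f_t(A(p))\ge0$, we compute
\[
q(c')=\up\bigl(q(f_t(A(p)))\bigr)\qquad\text{and set}\qquad A(q):=\max(A(q),c').
\]

\begin{proof}[Proof of \cref{prop:query}]
We first show that the label of a state does not change once the state has been chosen. Consider the scan of $p$, and assume that no such change has occurred so far. By the second statement of \cref{lem:keys}, a scan only produces keys that are at most the key of the scanned state. Hence the keys of the chosen states form a non-increasing sequence. Suppose that the scan of $p$ produces $q(c')$, where $q$ has already been chosen, possibly $q=p$. Then
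\[
\key(q(c'))\le\key(p(A(p)))\le\key(q(A(q))).
\]
By the first statement of \cref{lem:keys}, we get $c'\le A(q)$, so $A(q)$ does not change.

It follows that every state with a finite label is scanned with its final label. Thus, at the end, $A$ satisfies all transitions. The set $\down A$ is then closed and contains $x$, so $\Post(x)\subseteq\down A$. Conversely, every label arises from $x$ by steps and applications of $\up$, so $\down A\subseteq\Post(x)$. Therefore $A(q)=\alpha(x,q)$ for all $q$.

Each transition is examined at most once, at the cost of one binary search and $O(1)$ operations on a binary heap. The total time is $O(m\log n)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
We apply \cref{thm:layering} to $\cB$ and to $\rev{\cB}$. This takes time $O(Dn\log n)=O(mn\log n+n^2\log^2n)$ and produces $O(n)$ labelings of size $n$. Single-source queries are answered by \cref{prop:query}. By \cref{lem:reverse}, we have $\beta(p,x)=B-\alpha(\bar x,p)$, where $\alpha$ is taken in $\rev{\cB}$. So a single-target query in $\cB$ is a single-source query in $\rev{\cB}$.
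\end{proof}

\subparagraph*{Optimal runs and real gains.}
The algorithm also provides witnesses, and it does not depend on the gains being integers.

\begin{remark}\label{rem:runs}
Each label written by the algorithm of \cref{prop:grow} is obtained from $x$, or from a label written earlier, by following a transition, a path $\rho_r$, or a power of the cycle $\rho_s$ and then a prefix of it. The exponent is the number $\lceil h/g\rceil$ from \cref{lem:pump}. Back pointers that record this take space $O(n)$ per round.

Let $y=q(c)$ lie in the strong layer created for an anchor $x$. Both completed computations of that call changed the label of $q$. So their back pointers give a path from $x$ to $\up(y)$ and, by \cref{lem:reverse} and monotonicity, a path that witnesses $y\covers x$. Together with the back pointers of a query, they describe an optimal run to each state as a sequence of transitions and powers of simple cycles. Recording all these pointers does not change the time bounds.
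\end{remark}

\begin{remark}\label{rem:real}
For real gains, charges and capacity $B>0$, work in the lexicographically ordered group $\mathbb{R}\times\Z$, and embed each input number $a$ as $(a,0)$. All closed sets in our algorithms are given explicitly by labelings, and the proofs use properties of $\Z$ beyond its order and addition in only two places. First, \eqref{eq:dual} needs a least positive element, which is now $(0,1)$. Second, \cref{lem:pump} needs some multiple of the gain $g$ to be at least $h$. This holds because $g$ is a positive real number and $h\le B$. Runs from a real charge only visit real charges, so the values computed are those of the real system.
\end{remark}

\subparagraph*{Unbounded counters.}
A $1$-VASS is defined like a battery system, except that it has no capacity and a step changes the counter from $c$ to $c+z\ge0$.

\begin{corollary}
Given a $1$-VASS with $n$ states and $m\ge n$ transitions, one can compute in time $O(mn\log n+n^2\log^2n)$, for all states $p$ and $q$, the least $c$ such that $q$ is reachable from $p(c)$.
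\end{corollary}
\begin{proof}
Let $M\ge1$ bound the absolute values of all gains, and equip the system with the capacity $B=nM$. If there is a path from a state $u$ to $q$, then there is one with fewer than $n$ transitions, and it can be followed from $u(B)$ in both semantics. In particular, every finite value that we look for is at most $B$.

Let $c\le B$. If $q$ is reachable from $p(c)$ in the battery system, then the same path works in the $1$-VASS. Conversely, consider a run of the $1$-VASS from $p(c)$ to $q$. If its counter stays below $B$, then it is a run of the battery system. Otherwise, the battery system follows it until the counter is at least $B$ for the first time. This leads to a configuration $u(B)$, from which it takes a short path to $q$. Hence the required values are $\beta(p,q(0))$, and $n$ single-target queries compute them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS20}
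S.~Almagor, N.~Cohen, G.~A. P\'erez, M.~Shirmohammadi, and J.~Worrell.
Coverability in 1-VASS with disequality tests.
In \emph{CONCUR}, 2020.

\bibitem{AHLS10}
A.~Artmeier, J.~Haselmayr, M.~Leucker, and M.~Sachenbacher.
The shortest path problem revisited: Optimal routing for electric vehicles.
In \emph{KI}, 2010.

\bibitem{BMMZ23}
P.~Baumann, K.~Madnani, F.~Mazowiecki, and G.~Zetzsche.
Monus semantics in vector addition systems with states.
In \emph{CONCUR}, 2023.

\bibitem{BGS06}
R.~Bloem, H.~N. Gabow, and F.~Somenzi.
An algorithm for strongly connected component analysis in $n\log n$ symbolic steps.
\emph{Formal Methods in System Design}, 28(1), 2006.

\bibitem{BFLMS08}
P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, N.~Markey, and J.~Srba.
Infinite runs in weighted timed automata with energy constraints.
In \emph{FORMATS}, 2008.

\bibitem{DKTTZ24}
D.~Dorfman, H.~Kaplan, R.~E. Tarjan, M.~Thorup, and U.~Zwick.
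Minimum-cost paths for electric cars.
In \emph{SOSA}, 2024.

\bibitem{DKTTZ25}
D.~Dorfman, H.~Kaplan, R.~E. Tarjan, M.~Thorup, and U.~Zwick.
Faster all-pairs optimal electric car routing.
In \emph{ICALP}, 2025.

\bibitem{DKTZ23}
D.~Dorfman, H.~Kaplan, R.~E. Tarjan, and U.~Zwick.
Optimal energetic paths for electric cars.
In \emph{ESA}, 2023.

\bibitem{EFS11}
J.~Eisner, S.~Funke, and S.~Storandt.
Optimal route planning for electric vehicles in large networks.
In \emph{AAAI}, 2011.

\bibitem{FJ13}
J.~Fearnley and M.~Jurdzi\'nski.
Reachability in two-clock timed automata is PSPACE-complete.
In \emph{ICALP}, 2013.

\bibitem{FT87}
M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{Journal of the ACM}, 34(3), 1987.

\bibitem{HMR22}
L.~H\'elou\"et, N.~Markey, and R.~Raha.
Reachability games with relaxed energy constraints.
\emph{Information and Computation}, 285, 2022.

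\bibitem{Johnson77}
D.~B. Johnson.
Efficient algorithms for shortest paths in sparse networks.
\emph{Journal of the ACM}, 24(1), 1977.

\bibitem{RSJM99}
G.~Ramalingam, J.~Song, L.~Joskowicz, and R.~E. Miller.
Solving systems of difference constraints incrementally.
\emph{Algorithmica}, 23(3), 1999.

\end{thebibliography}

\end{document}
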